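\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\En}{\mathfrak{E}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Bragg scattering tomography with attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove injectivity for the full single scatter model of Bragg Scattering Tomography (BST), with known and possibly discontinuous attenuation, for every detector offset and every fan angle. Earlier proofs neglect attenuation and restrict the offset. We also show that the Bragg transform is injective for every weight which is Lipschitz along the curves of integration and non-vanishing at one edge of the fan. This holds with the smallest possible maximum energy, and comes with a conditional H\"older stability estimate. Counterexamples show that the theorem fails for weights which are H\"older continuous of every order below one, for smooth weights which vanish only at the edges of the fan, and for smooth positive weights in all higher dimensions. The main tool is a Carleman estimate for integrals over the translates of a curved arc.
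\end{abstract}

\maketitle

\section{Introduction}
This paper concerns uniqueness in BST for the portal scanner of Webber and Miller \cite{WM}. Polychromatic fan-beam sources illuminate an object, and collimated, energy-resolved detectors record the photons scattered from one line in the object at a time. The detectors are offset by a distance $\epsilon$ from the plane of the fan. The unknown on each line is a cross section $f(q,x_1)$, which depends on the momentum transfer $q\in[E_m,E_M]$ and the position $x_1$. With source and detector opposite each other at position $s$, the signal at energy $E$ is a weighted integral of $f$ over the curve $q=Eq_1(x_1-s)$, $|x_1-s|\le w$.

Injectivity is proved in \cite[Theorems 4.1 and 6.1]{WM} under two restrictions. The weight must have the form $W_1(E)W_2(x_1-s)$, which excludes attenuation, and the scanner must satisfy the design condition
\begin{equation}\label{design}
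q_1(0)E_M<q_1(w)E_m,
\end{equation}
which bounds the offset. The model with attenuation is proposed there as further work.

We remove both restrictions. Theorem \ref{main1} allows any offset and any weight $W(E,s,x_1-s)$ which is Lipschitz in its last variable and bounded above and away from zero at one edge of the fan. The weight need only be measurable in $(E,s)$. The data at energies below $E_1$ then determine all of the part of $f$ on which they depend. Real objects have discontinuous attenuation, and their weights need not be Lipschitz. Theorem \ref{main2} treats such objects when they are built from finitely many convex pieces. Theorems \ref{sharp} and \ref{ndim} show that the Lipschitz exponent, the condition at the edge and the dimension are all essential in Theorem \ref{main1}.

The method of \cite{WM} is to take a Fourier transform in $s$ and solve a Volterra equation. Attenuation destroys the symmetry on which this depends. We instead sweep a line across the support of $f$ so that the curves first meet the undetermined region at their end points. A Carleman estimate for short arcs then absorbs the variation of the weight.

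The later literature on these transforms includes \cite{WQ,WM2,W,WHQ}. In \cite{WQ}, the authors give a microlocal analysis, which addresses the recovery of singularities. In \cite{WM2}, a reconstruction algorithm is developed with attenuation treated as a modelling error. The injectivity proofs for related transforms in \cite{W,WHQ} use translation invariance to reach Abel or Volterra equations; see \cite{Be} for earlier work on Volterra problems of integral geometry. Without symmetry, weighted Radon transforms in the plane are known to be injective for small supports \cite{MQ}, for analytic weights \cite{BQ} and for generic curves and weights \cite{FSU}, under geometric hypotheses which keep the ends of the curves out of the object. Novikov's formula \cite{No} applies when attenuation accumulates along the line of integration, which is not the case here. Boman \cite{Bo} showed that a smooth positive weight can destroy injectivity on lines, and this is extended to hyperplanes in \cite{GN}. Our result shows that the sharp edge of the fan rules out this phenomenon for the Bragg transform.

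Several classical ideas enter the proofs. We divide by a holomorphic symbol using the maximum principle, as Malgrange and Ehrenpreis did (see \cite[section 7.3]{Ho}). The use of constant coefficient estimates to absorb rough perturbations follows Nirenberg \cite{Ni}, and the gain from a convex weight at the zeros of a symbol goes back to Tr\`eves \cite{Tr}. Our counterexamples adapt Boman's construction.

Section \ref{pre} fixes notation and section \ref{model} recalls the forward model. We prove the Carleman estimate in section \ref{carl}, and apply it to Lipschitz weights in section \ref{bragg} and to discontinuous attenuation in section \ref{disc}. Section \ref{limits} contains the counterexamples and the results in $\R^{n+1}$. A calculation with the Bragg curves is left to appendix \ref{app}.

\section{Preliminary results and definitions}\label{pre}
We use the following conventions.
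\begin{enumerate}
\item[(i)] $L^2_0(\Omega)$ consists of the $L^2$ functions with compact support in $\Omega$. Identities between such functions, and between their transforms, hold almost everywhere.
\item[(ii)] $\R_+=(0,\infty)$, $\mathcal I=(-1,1)$, and $\En=[E_m,E_M]$ with $0<E_m<E_M$.
\item[(iii)] $\chi_S$ is the characteristic function of $S$, and $H^\alpha$ is the usual Sobolev space.
\item[(iv)] $C$ and $c$ are positive constants which may change from line to line.
\end{enumerate}
We need two standard results.

\begin{theorem}[\cite{St}]\label{mult}
For $0<\alpha<\frac12$, multiplication by the characteristic function of a half-plane is bounded on $H^\alpha(\R^2)$.
\end{theorem}

\begin{theorem}[Titchmarsh--Lions, {\cite[Theorem 4.3.3]{Ho}}]\label{titch}
If $v_1,v_2$ are compactly supported distributions, then the convex hull of $\operatorname{supp}(v_1*v_2)$ is the sum of the convex hulls of $\operatorname{supp}v_1$ and $\operatorname{supp}v_2$.
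\end{theorem}

We also use the following integration by parts, valid when $\Psi'\ne0$ on $[t_1,t_2]$:
\begin{equation}\label{ibp}
\int_{t_1}^{t_2}e^{-\Psi}\dd t=\left[-\frac{e^{-\Psi}}{\Psi'}\right]_{t_1}^{t_2}-\int_{t_1}^{t_2}\frac{\Psi''}{\Psi'^2}e^{-\Psi}\dd t.
\end{equation}

\section{The forward model}\label{model}
\subsection{The physical model}
We follow \cite[section 3]{WM}. For $x_2\in\mathcal I$, the source, scattering site and detector are
\[
\vs=(s,-1,0),\qquad \vx=(x_1,x_2,0),\qquad \vd=(d,1,\epsilon).
\]
The offset $\epsilon=\Phi(x_2)\ge0$ may be any measurable function of $x_2$. A fan of opening angle $\beta\in(0,\pi)$ has half-width $w=(1+x_2)\tan\frac\beta2$ on the scanned line. Let $2\theta$ be the angle between $\vx-\vs$ and $\vd-\vx$. Up to a constant, the signal from $f\in L^2_0(\En\times\R\times\mathcal I)$ is
\begin{equation}\label{full}
\B_af(E,s,d,x_2)=I_0(E)\int_{s-w}^{s+w}\mathcal G\,
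e^{-\int_{[\vs,\vx]}\mu(E,\cdot)-\int_{[\vx,\vd]}\mu(E,\cdot)}f(E\sin\theta,x_1,x_2)\dd x_1.
\end{equation}
Here $I_0>0$ is the source spectrum, $\mu$ is the attenuation coefficient, and
\[
\mathcal G=\frac{(1-x_2)(1+\cos^22\theta)}{2|\vx-\vs|^2|\vd-\vx|^3}
\]
is smooth and positive. We regard $\mu$ as known.

\subsection{The curves of integration}
When $d=s$ we have $\sin\theta=q_1(x_1-s)$, where
\begin{equation}\label{q1}
q_1(y)^2=\frac12\left(1+\frac{y^2-(1-x_2^2)}{\sqrt{y^2+(1+x_2)^2}\sqrt{y^2+(1-x_2)^2+\epsilon^2}}\right).
\end{equation}
We write $\psi=\log q_1$ and $c_2=q_1(w)$. The next lemma is proved in appendix \ref{app}.

\begin{lemma}\label{curve}
For all $x_2\in\mathcal I$, $\epsilon\ge0$ and $y>0$, we have $\psi'(y)>0$, and $\psi''(y)$ and $\psi'''(y)$ are not both zero.
\end{lemma}

\section{A Carleman estimate for curved arcs}\label{carl}
Lemma \ref{curve} leads us to the following class of arcs.

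\begin{definition}
For $0<\eta\le\frac12$, let $\mathcal C(\eta)$ be the set of real $\phi\in C^2([0,\infty))$ with $\phi(0)=\phi'(0)=0$ such that, for some $k\in\{2,3\}$ and some real $A\neq0$,
\[
|\phi''(t)-At^{k-2}|\le\eta|A|t^{k-2}\qquad\text{for all }t>0.
\]
\end{definition}

This class is invariant under dilations of $t$ and under multiplication by non-zero real constants.

\subsection{The symbol}
For $\phi\in\mathcal C(\eta)$, $t\ge0$ and $p=\lambda+i\sigma$ with $\lambda>0$, define
\[
m(p,t)=\int_t^\infty e^{-pr-i\phi(r)}\dd r.
\]
We would like to bound $m(p,t)$ by $m(p,0)$, but $m(\cdot,0)$ may have zeros. The first lemma describes what happens near them.

\begin{lemma}\label{dich}
Consider a sequence of pairs $(\phi,p)$ with $\phi\in\mathcal C(\eta)$ and $\eta\to0$. Along a subsequence one of the following holds, with $C$ fixed.
\begin{enumerate}
\item[(a)] $\sup_t|m(p,t)|\le C|m(p,0)|$.
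\item[(b)] There are sequences $M>0$ and $L\ge2/\lambda$ such that $|m(p,t)|\le CMe^{-t/L}$ for all $t$, and $M^{-1}m(p+\xi/L,0)$ converges uniformly on the complex disc $|\xi|\le1$ to a function whose order of vanishing at $0$ is at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress the index of the sequence and pass to subsequences freely. The statement is invariant under $(\phi,p)\mapsto(-\phi,\bar p)$ and under the dilations $(\phi,p)\mapsto(\phi(Y\,\cdot),Yp)$, $Y>0$. We may therefore take $k$ fixed and $A>0$. Dilations preserve $|p|^k/A$ and $p/|p|$.

\emph{Case 1: $|p|^k/A$ is bounded.} Dilate so that $A=k(k-1)$. Then $\phi\to t^k$ locally uniformly, and we may assume $p\to p_0$. By \eqref{ibp},
\[
|m(p,T)|\le\frac2{\sigma+\phi'(T)}\le\frac CT
\]
for large $T$, uniformly along the sequence. Hence $\sup_t|m(p,t)|\le C$ and $m(p,0)\to F(p_0)$, where $F(p)=\int_0^\infty e^{-pt-it^k}\dd t$, the integral being improper if $\operatorname{Re}p=0$.

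Suppose that $p_0=i\sigma_0$ with $\sigma_0$ real. Let $h_0$ be the minimum of $\sigma_0t+t^k$ on $[0,\infty)$, and let $l(h)$ be the length of $\{t\ge0:\sigma_0t+t^k\le h_0+h\}$. By strict convexity, $l'$ decreases strictly to zero. Thus
\[
-\operatorname{Im}\big(e^{ih_0}F(p_0)\big)=\int_0^\infty l'(h)\sin h\dd h>0,
\]
and (a) holds.

If $\operatorname{Re}p_0>0$, we use the equation $pF+ik(-1)^{k-1}F^{(k-1)}=1$. It shows that $F$ vanishes at $p_0$ to order at most $k-1\le2$. Since $|m(p,t)|\le e^{-\lambda t}/\lambda$, (b) holds with $M=1$ and $L=2/\lambda$.

\emph{Case 2: $|p|^k/A\to\infty$ and $p/|p|\to e_0\ne-i$.} Dilate so that $A=(k-1)|p|$. Then $|p|\to\infty$, and $\Psi=pt+i\phi$ satisfies $|\Psi'|\ge c|p|(1+t^{k-1})$. By dominated convergence, $|p|\Psi''/\Psi'^2$ converges in $L^1(0,\infty)$. So \eqref{ibp} gives $\sup_t|m(p,t)|\le C/|p|$. The functions $e^{-\Psi}$ are bounded by one and their integrals over intervals tend to zero, so they tend to zero weak-$*$ in $L^\infty$. The last integral in \eqref{ibp}, taken over $[0,\infty)$, is therefore $o(1/|p|)$. Hence $p\,m(p,0)\to1$, and (a) holds.

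\emph{Case 3: $|p|^k/A\to\infty$ and $p/|p|\to-i$.} Dilate so that $\sigma+\phi'(1)=0$. Put $\Lambda=-\sigma$ and $\vartheta(t)=\phi(t)/\Lambda-t$. Then $\Lambda\to\infty$, $\lambda=o(\Lambda)$, $\vartheta'(0)=-1$, $\vartheta'(1)=0$, and
\[
\vartheta''(t)=(k-1)t^{k-2}(1+o(1))\quad\text{uniformly in }t.
\]
Let $b$ be any complex sequence with $\operatorname{Re}b>0$ and $|b-\lambda|\le1$, and put $\Psi=bt+i\Lambda\vartheta$. On $[0,\frac34]$ the argument of Case 2 applies, and gives
\begin{equation}\label{near0}
\sup_{0\le t\le3/4}\left|\int_t^{3/4}e^{-\Psi}\right|\le\frac C\Lambda,\qquad
\int_0^{3/4}\frac{\Psi''}{\Psi'^2}e^{-\Psi}=o(\Lambda^{-1}).
\end{equation}
If $\lambda\ge\Lambda^{1/4}$, take $b=\lambda$. The boundary term at $\frac34$ and the integral over $t>\frac34$ are $O(e^{-3\lambda/4})=o(\Lambda^{-1})$. Then $\Lambda m(p,0)\to i$, and (a) holds.

Assume now that $\lambda<\Lambda^{1/4}$, and set $M_0=\Lambda^{-1}+\Lambda^{-1/2}e^{-\lambda}$. Fix $R\ge1$ and let $Z=\{t\ge\frac34:|t-1|\ge R\Lambda^{-1/2}\}$. On $Z$ we eventually have
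\[
|\Psi'|\ge\tfrac14\Lambda|t^{k-1}-1|,\qquad |\Psi''/\Psi'^2|\le C\Lambda^{-1}(t-1)^{-2}.
\]
Also $|e^{-\Psi}|\le Ce^{-\lambda}$ for $|t-1|\le\Lambda^{-1/4}$, and $|e^{-\Psi}|\le Ce^{-3\lambda/4}$ on the rest of $Z$. Consequently
\begin{equation}\label{far}
\begin{split}
\sup_Z\left|\frac{e^{-\Psi}}{\Psi'}\right|+\int_Z\left|\frac{\Psi''}{\Psi'^2}e^{-\Psi}\right|
&\le C\big(R^{-1}\Lambda^{-1/2}e^{-\lambda}+\Lambda^{-3/4}e^{-3\lambda/4}\big)\\
&\le C(R^{-1}+\Lambda^{-1/8})M_0,
\end{split}
\end{equation}
with $C$ independent of $R$. The second step uses $(\Lambda^{-1})^{1/4}(\Lambda^{-1/2}e^{-\lambda})^{3/4}\le M_0$. The integral of $|e^{-\Psi}|$ over $|t-1|\le\Lambda^{-1/2}$ is at most $CM_0$. So \eqref{ibp}, \eqref{near0} and \eqref{far}, with $R=1$ and $b=\lambda$, give $\sup_t|m(p,t)|\le CM_0$.

Next, the substitution $t=1+\Lambda^{-1/2}h$ gives
\[
\int_{|t-1|\le R\Lambda^{-1/2}}e^{-\Psi}\dd t=\Lambda^{-1/2}e^{-b-i\Lambda\vartheta(1)}\left(\int_{-R}^Re^{-i(k-1)h^2/2}\dd h+o(1)\right).
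\]
Apply \eqref{ibp} on the two remaining intervals, use \eqref{near0} and \eqref{far}, and then let $R\to\infty$. We obtain
\begin{equation}\label{two}
m(b-i\Lambda,0)=i\Lambda^{-1}+\kappa_k\Lambda^{-1/2}e^{-b-i\Lambda\vartheta(1)}+o(M_0),
\end{equation}
where $\kappa_k=e^{-i\pi/4}\sqrt{2\pi/(k-1)}$. The error is uniform in $b$, because the sequence $b$ was arbitrary.

If $\Lambda^{1/2}e^{-\lambda}$ tends to $0$ or to $\infty$, one term of \eqref{two} dominates and (a) holds. Otherwise we may assume that $\kappa_k\Lambda^{1/2}e^{-\lambda-i\Lambda\vartheta(1)}$ has a finite limit $b_0\ne0$. Then $\lambda\to\infty$ and $\Lambda m(p+\xi,0)\to i+b_0e^{-\xi}$, whose zeros are simple. Since $e^{-2\lambda}\le C/\Lambda$, we also have
\[
|m(p,t)|\le\min(C\Lambda^{-1},e^{-\lambda t})\le C\Lambda^{-1}e^{-t}.
\]
Thus (b) holds with $M=\Lambda^{-1}$ and $L=1$.
\end{proof}

For an integer $N\ge2$, define
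\[
\varpi_N(h)=\min\left(1,\frac{(1+Nh)^2}N\right),\qquad
J_N(p)=\int_0^1\varpi_N(h)\,|m(p,Nh/\lambda)|^2\dd h,
\]
and note that
\begin{equation}\label{varpi}
\int_0^1\frac{\mathrm dh}{\varpi_N(h)}\le1+\int_0^\infty\frac{N\dd h}{(1+Nh)^2}=2.
\end{equation}

\begin{lemma}\label{division}
There are absolute constants $\eta_0$ and $C$ such that, for all $\phi\in\mathcal C(\eta_0)$, all $N\ge2$, all $p$ with $\lambda=\operatorname{Re}p>0$ and all entire functions $G$,
\[
|G(p)|^2J_N(p)\le C\max_{|p'-p|\le r}|G(p')m(p',0)|^2,\qquad r=\frac{\lambda}{4\sqrt N}.
\]
\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples with $\eta\to0$ and constants tending to infinity. Apply Lemma \ref{dich}. In case (a) we have $J_N(p)\le C|m(p,0)|^2$, a contradiction. In case (b), since $\lambda L\ge2$,
\[
J_N(p)\le CM^2\min\big(1,N^{-2}(\lambda L)^3\big)\le CM^2\min(1,rL)^4.
\]
By Hurwitz's theorem there is a fixed disc $|\xi|\le\rho_0$ on which $M^{-1}m(p+\xi/L,0)$ is eventually a monic polynomial of degree at most two times a function of modulus at least $c$. Let $\rho=\min(\rho_0,rL)$. One of the three circles about $0$ with radii $0$, $\rho/2$ and $\rho$ has distance at least $\rho/4$ from all roots of the polynomial. On that circle $|m(p+\xi/L,0)|\ge cM\rho^2$. The maximum principle for $G$ now gives
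\[
cM\rho^2|G(p)|\le\max_{|p'-p|\le r}|G(p')m(p',0)|,
\]
which is again a contradiction.
\end{proof}

\subsection{The estimate}
Let $\gamma\in\mathcal C(\eta_0)$ and $v\in L^2_0([0,\infty)\times\R)$, extended by zero. For $x>0$ define
\begin{equation}\label{U}
\begin{gathered}
U(x,z,t)=\int_t^\infty v(x-r,z-\gamma(r))\dd r,\\
g(x,z)=U(x,z,0),\qquad \Av(x,z)=\frac1x\int_0^x|U(x,z,t)|\dd t.
\end{gathered}
\end{equation}
Thus $g$ is the integral of $v$ over the arc with end point $(x,z)$, and $\Av$ is the average size of the integrals over the tails of that arc. The Carleman estimate says that $g$ controls $\Av$.

\begin{theorem}\label{carleman}
There is an absolute constant $C_0$ such that, for all integers $N\ge2$ and all $\tau>0$, the weight $\omega(x)=x^{-N}\min(1,x/\tau)$ satisfies
\begin{equation}\label{CE}
\boxed{\iint_{x>0}\omega\,\Av^2\dd x\dd z\le C_0^2\iint_{x>0}\omega\,|g|^2\dd x\dd z.}
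\end{equation}
\end{theorem}

\begin{proof}
Let $V(p,\zeta)=\iint e^{-px-i\zeta z}v\dd x\dd z$. The same transform of $U(\cdot,\cdot,t)$ is $V(p,\zeta)m(p,t)$, where $m$ is formed with $\phi=\zeta\gamma$. For real $\zeta\ne0$ we have $\phi\in\mathcal C(\eta_0)$.

Put $\Omega(\lambda)=\lambda^{N-1}\min(1,N/(\lambda\tau))$, and let $r=r(\lambda)$ be as in Lemma \ref{division}. Since $h-\log(1+h)\le h^2$ for $|h|\le\frac12$,
\[
\Omega(\lambda)e^{(N-1)(\lambda'-\lambda)/\lambda}\le C\Omega(\lambda')\qquad\text{for }|\lambda'-\lambda|\le2r.
\]
Apply Lemma \ref{division} to $G(p')=V(p',\zeta)e^{(N-1)(p'-p)/(2\lambda)}$, and then use the mean value inequality on discs of radius $r$. With $p'=\lambda'+i\sigma'$, this yields
\[
\Omega(\lambda)|V(p,\zeta)|^2J_N(p)\le\frac C{r^2}\iint_{|p'-p|\le2r}\Omega(\lambda')|V(p',\zeta)m(p',0)|^2\dd\lambda'\dd\sigma'.
\]
In this region $\frac12\le\lambda'/\lambda\le\frac32$. So for fixed $p'$, the integral of $r(\lambda)^{-2}$ over the relevant $p$ is bounded by an absolute constant. Integrating over $\operatorname{Re}p>0$ and $\zeta\in\R$, and using Plancherel's theorem in $(\sigma,\zeta)$, we find
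\[
\iiint k_1(x,t)|U(x,z,t)|^2\dd t\dd x\dd z\le C\iint k_0(x)|g(x,z)|^2\dd x\dd z,
\]
where
\[
k_0=\int_0^\infty\Omega(\lambda)e^{-2\lambda x}\dd\lambda,\qquad
k_1=\int_0^{N/t}\Omega(\lambda)\frac\lambda N\varpi_N\Big(\frac{\lambda t}N\Big)e^{-2\lambda x}\dd\lambda.
\]

Let $b_N=2^{-N}(N-1)!$. Using each of the two bounds in the definition of $\Omega$ gives $k_0\le4b_N\omega$. For $t\le x$, restrict the integral defining $k_1$ to $N/(4x)\le\lambda\le N/x$. This interval carries at least a fixed fraction of the mass of $\lambda^{N-1}e^{-2\lambda x}\dd\lambda$: the fraction is positive, depends only on $N$, and tends to one by Chebyshev's inequality. Hence
\[
k_1(x,t)\ge c\,b_N\,\omega(x)\,x^{-1}\varpi_N(t/x)\qquad(0<t\le x).
\]
Finally, \eqref{varpi} and the Cauchy--Schwarz inequality give $\Av^2\le\frac2x\int_0^x\varpi_N(t/x)|U|^2\dd t$, and \eqref{CE} follows.
\end{proof}

\begin{corollary}\label{ucp}
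Suppose that $v$ is supported in $0\le x\le\delta$, and that $|g|\le\Av/(2C_0)$ for $0<x<\delta$. Then $v=0$.
\end{corollary}

\begin{proof}
We have $\|g(x,\cdot)\|_2^2\le\min(x,\delta)\|v\|_2^2$. Thus $I_N=\iint_{0<x<\delta}x^{-N}|g|^2$ is finite for $N=1$, and $\iint_{x>\delta}\omega|g|^2\le\delta^{2-N}\|v\|_2^2$ for $N\ge2$. Suppose that $I_{N-1}<\infty$. Since $\omega\le x^{1-N}/\tau$, both sides of \eqref{CE} are finite, and
\[
\iint\omega\Av^2\le\frac14\iint\omega\Av^2+C_0^2\delta^{2-N}\|v\|_2^2.
\]
Absorbing the first term and letting $\tau\to0$, we get $\iint x^{-N}\Av^2\le2C_0^2\delta^{2-N}\|v\|_2^2$. In particular $I_N<\infty$, so by induction this bound holds for all $N\geq2$. Letting $N\to\infty$ gives $\Av=0$ for $x<\delta$. Differentiating $U$ in $t$ shows that $v=0$.
\end{proof}

\section{The Bragg transform with a general weight}\label{bragg}
Fix $x_2\in\mathcal I$, $\epsilon\ge0$ and $w>0$. For $f\in L^2_0(\En\times\R)$ define
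\begin{equation}\label{BW}
\B_Wf(E,s)=\int_{-w}^wW(E,s,y)f(Eq_1(y),s+y)\dd y.
\end{equation}

\begin{definition}
A measurable weight $W$ is \emph{admissible} if, for every compact subset of $\R_+\times\R$, there is a $C$ such that
\[
|W(E,s,y)-W(E,s,y')|\le C|y-y'|,\qquad C^{-1}\le|W(E,s,w)|\le C,
\]
for all $(E,s)$ in that subset and all $y,y'\in[-w,w]$.
\end{definition}

We can now state the first main theorem. Condition \eqref{design} is not assumed.

\begin{theorem}\label{main1}
Let $W$ be admissible and let $E_1>0$.
\begin{enumerate}
\item[(i)] For $f\in L^2_0(\En\times\R)$, we have $\B_Wf=0$ on $\{E<E_1\}$ if and only if $f=0$ on $\{q<c_2E_1\}$. In particular $\B_W$ is injective, and the data with $E<E_1$ determine every $f$ exactly when $E_1\ge E_M/c_2$.
\item[(ii)] Let $0<E_0<E_1$, $X>0$ and $0<\alpha<\frac12$. There are $C>0$ and $\kappa\in(0,1)$ such that every $f\in H^\alpha(\R^2)$ supported in $\En\times[-X,X]$ satisfies
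\[
\|f\|_{L^2(q<c_2E_0)}\le C\,\|\B_Wf\|_{L^2(E<E_1)}^{\kappa}\,\|f\|_{H^\alpha}^{1-\kappa}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to short arcs.} Let $f$ be supported in $\En\times[-X,X]$ and let $0<E_0<E_1$. The data vanish unless $E\ge E_m$ and $|s|\le X+w$. So we may replace $W$ by $1$ for $(E,s)$ outside a compact set without changing the data for $E<E_1$, and assume that the admissibility constant is uniform.

Put $v(u,x_1)=f(e^u,x_1)$, and label each curve by its end point $P=(\log(c_2E),s+w)$. Then $\B_Wf(E,s)$ equals
\[
Tv(P)=\int_0^{2w}W(E,s,w-r)\,v(P-\Gamma(r))\dd r,\qquad\Gamma(r)=(\psi(w)-\psi(w-r),r).
\]
By Minkowski's inequality, $T$ is bounded on $L^2(\R^2)$. Define
\[
\ell(u,x_1)=\nu u+x_1,\qquad\nu=\frac{2X+1}{\log(E_1/E_0)},\qquad a_*=\nu\log(c_2E_0)+X.
\]
On the support of $v$, $q<c_2E_0$ implies $\ell<a_*$. On the support of $Tv$, $\ell<a_*+1$ implies $E<E_1$. It is therefore enough to control $v$ on $\{\ell<a_*\}$ by
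\[
D=\|Tv\|_{L^2(\ell<a_*+1)}\le C\|\B_Wf\|_{L^2(E<E_1)}.
\]

For $a\le a_*$, use the affine coordinates $x=\ell-a$ and $z=u-\psi'(w)x_1$. Since $\psi\le\psi(w)$ on $[-w,w]$, we have $\ell(\Gamma(r))\ge r$. Hence $Tv$ on a half-plane $\{x<\delta\}$ depends only on $v$ in that half-plane. Near $r=0$ we may take $t=\ell(\Gamma(r))$ as the parameter, and the displacement $\Gamma$ becomes $(t,\gamma(t))$ with
\[
\gamma(t(r))=-\tfrac12\psi''(w)r^2+\tfrac16\psi'''(w)r^3+O(r^4).
\]
By Lemma \ref{curve}, $\gamma''(t)/t^{k-2}$ has a finite non-zero limit at $0$ for $k=2$ or $k=3$. Continuing this quotient as a constant beyond a small $t_0>0$, we may assume that $\gamma\in\mathcal C(\eta_0)$.

Let $\delta\le1$ be small, let $v_0\in L^2_0$ be supported in $0\le x\le\delta$, and form $U$, $g$ and $\Av$ from $v_0$ as in \eqref{U}. Write $K(x,z,t)=W(E,s,w-r(t))r'(t)$. For $0<x<\delta$ only $t\le x$ contributes to $Tv_0$, and integration by parts gives
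\begin{equation}\label{parts}
Tv_0=-\int_0^xK\,\partial_tU\dd t=K(x,z,0)\,g+\int_0^x\partial_tK\;U\dd t.
\end{equation}
By admissibility, $|g|\le C|Tv_0|+Cx\Av$. We can thus fix $\delta$, independent of $a$ and $f$, such that
\begin{equation}\label{absorb}
|g|\le C|Tv_0|+\frac{\Av}{2C_0}\qquad(0<x<\delta).
\end{equation}

\emph{Step 2: uniqueness.} Suppose that the data vanish for $E<E_1$, and that $v=0$ on $\{\ell<a\}$ for some $a\le a_*$. Take $v_0=v\chi_{\{x<\delta\}}$. Then $Tv_0=Tv=0$ for $x<\delta$, so \eqref{absorb} and Corollary \ref{ucp} give $v=0$ on $\{\ell<a+\delta\}$. Starting below the support of $v$, we reach $\{\ell<a_*\}$ in finitely many steps. Letting $E_0\uparrow E_1$ gives $f=0$ on $\{q<c_2E_1\}$. The converse holds because $q_1\le c_2$ on $[-w,w]$. This proves (i).

\emph{Step 3: stability.} The $H^\alpha$ norms of $f$ and $v$ are equivalent, and we normalize $\|v\|_{H^\alpha}=1$. Let $n(a)=\|v\|_{L^2(\ell<a)}$ and $\varepsilon=D+n(a+\delta/4)$, so that $\varepsilon\le C$. We claim that
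\begin{equation}\label{step}
n(a+\delta/2)\le C\varepsilon^{\kappa_0}
\end{equation}
for some fixed $\kappa_0\in(0,1)$. Finitely many applications of \eqref{step} then prove (ii).

Take $v_0=v\chi_{\{\delta/4<x<\delta\}}$ and $v_1=v\chi_{\{\delta/4<x<\delta/2\}}$. Their $H^\alpha$ norms are bounded by Theorem \ref{mult}, and $\|Tv_0\|_{L^2(x<\delta)}\le C\varepsilon$. The functions $Tv_0$, $g$ and $\Av$ vanish for $x<\delta/4$. Use \eqref{CE} with $\tau=\delta/4$ and absorb the last term of \eqref{absorb}. We obtain $\|x^{-N/2}\Av\|_2\le C((\delta/4)^{-N/2}\varepsilon+\delta^{-N/2})$, and so
\[
\|\Av\|_{L^2(x<3\delta/4)}\le C\inf_{N\ge2}\big(3^{N/2}\varepsilon+(3/4)^{N/2}\big)\le C\varepsilon^{\kappa_1},\qquad\kappa_1=1-\log_43.
\]
For $0<t,h<\delta/8$ we have
\[
\begin{split}
U(x+t,z+\gamma(t),t)&-U(x+t,z+\gamma(t),t+h)\\
&=\int_0^hv_0(x-r,z+\gamma(t)-\gamma(t+r))\dd r.
\end{split}
\]
The right side differs from $hv_0(x,z)$ by $O(h^{1+\alpha})$ in $L^2$. Integrate absolute values over $\delta/4<x<\delta/2$, $z\in\R$ and $0<t<\delta/8$. All functions involved are supported in a fixed bounded set, so
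\[
\|v_1\|_1\le C(h^{-1}\varepsilon^{\kappa_1}+h^\alpha).
\]
Splitting the Fourier transform of $v_1$ at radius $R$ gives $\|v_1\|_2\le C(R\|v_1\|_1+R^{-\alpha})$. Optimizing in $h$ and then in $R$ proves \eqref{step}.
\end{proof}

\begin{remark}
On each scanned line, the weights of \cite[Theorems 4.1 and 6.1]{WM} are admissible, so Theorem \ref{main1} contains both injectivity results. The bounds on the offset in \cite[section 6.2]{WM}, such as $14$mm for a $40^\circ$ fan, are not needed for uniqueness.
\end{remark}

\begin{corollary}\label{lipmu}
Suppose that, locally uniformly in $E$, the spectrum $I_0$ is bounded above and away from zero, and $\mu(E,\cdot)$ is bounded and Lipschitz on $\R^3$. Then Theorem \ref{main1} applies to the data $\B_af(E,s,s,x_2)$ for every $x_2\in\mathcal I$.
\end{corollary}

\begin{proof}
Parametrize the two segments in \eqref{full} by $[0,1]$. The exponent is then seen to be bounded and Lipschitz in $x_1$, locally uniformly in $(E,s)$. Since $\mathcal G$ is smooth and positive, the weight is admissible.
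\end{proof}

No continuity in $E$ is required, so absorption edges are allowed.

\section{Discontinuous attenuation}\label{disc}
We now consider
\begin{equation}\label{mu}
\mu(E,\vx)=\sum_{j=1}^J\mu_j(E,\vx)\chi_{D_j}(\vx).
\end{equation}
The sets $D_j\subset\R^3$ are compact and convex. Each $\mu_j$ is real and measurable, and is bounded and Lipschitz in $\vx$, locally uniformly in $E$. The sets may overlap and the $\mu_j$ may have either sign. This covers polyhedra, cylinders, hollow containers and the spherical phantoms of \cite{WM}.

The weight can now have square root singularities, at rays tangent to some $D_j$. As the source moves to the right, however, shadows move to the left, into the region where $f$ has already been determined. The next lemma makes this precise.

Let $\ve_1=(1,0,0)$, and let $\vp$ and $\vx_0$ be points with $\vp\notin\vx_0+\R\ve_1$. The points $(1-r)\vp+r\vx_0+\rho\ve_1$ form a plane $\Pi$ with coordinates $(\rho,r)$. We say that $[\vp,\vx_0]$ \emph{grazes} a compact convex set $D$ if all of the following hold: $D\cap\Pi\subset\{\rho\ge0\}$; the point $\vx_0$ is an end point of the (possibly degenerate) segment $D\cap\{\rho=0\}$; and the closed tangent cone of $D\cap\Pi$ at $\vx_0$ contains a ray of the line $\{\rho=0\}$.

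\begin{lemma}\label{chord}
Suppose that $[\vp,\vx_0]$ grazes none of the $D_j$. As $x\downarrow0$, the integral of $\mu(E,\cdot)$ over $[\vp+x\ve_1,\vx_0+x'\ve_1]$ is a Lipschitz function of $x'\in(0,x)$ with constant $o(1/x)$, locally uniformly in $E$.
\end{lemma}

\begin{proof}
Fix $D=D_j$. The segment is given by $\rho=(1-r)x+rx'$, $0\le r\le1$. It suffices to show that the set of $r$ for which it lies in $D$ changes by a set of measure $o(1/x)|x'-x''|$ when $x'$ is replaced by $x''$. This set is empty for small $x$ unless, for some $\rho_0>0$,
\[
D\cap\Pi\cap\{0<\rho<\rho_0\}=\{0<\rho<\rho_0,\ r_-(\rho)\le r\le r_+(\rho)\},
\]
with $r_-$ convex and $r_+$ concave. Let $h$ be either function. It has a finite limit $h(0+)$. Comparing $h'(\rho)$ with the difference quotients on $[\rho/2,\rho]$ and $[\rho,2\rho]$ shows that $\rho h'(\rho)\to0$ as $\rho\downarrow0$.

We must locate the sign change of $H(r,x')=r-h((1-r)x+rx')$ on $0\le r\le1$, for small $x$. If $h(0+)>1$, then $H<0$ throughout. If $h(0+)<1$, choose $r_1\in(0,1)$ with $r_1>h(0+)$. Then $H>0$ for $r\ge r_1$, while for $r\le r_1$ the argument of $h$ lies in $[(1-r_1)x,x]$, where $h'=o(1/x)$. If $h(0+)=1$, then $h'(0+)$ is finite, since otherwise $[\vp,\vx_0]$ would graze $D$. In this case $h'=O(1)$ and we put $r_1=1$.

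In the last two cases, $\partial_rH\ge\frac12$ and $\partial_{x'}H=o(1/x)$ for $r\le r_1$. So $\{r\in[0,1]:H<0\}$ is an initial interval whose length is Lipschitz in $x'$ with constant $o(1/x)$, and $H$ has at most one zero. Applying this to $r_-$ and $r_+$ proves the lemma.
\end{proof}

Our second main theorem concerns the full model \eqref{full}. It makes no assumption on the position of the sets $D_j$ relative to the scanner.

\begin{theorem}\label{main2}
Let $\mu$ have the form \eqref{mu}, let $\beta$ and $\Phi$ be arbitrary, and let $E_1,\Delta_0>0$. Suppose that $f\in L^2_0(\En\times\R\times\mathcal I)$ and that $\B_af=0$ for $E<E_1$ and $|d-s|<\Delta_0$. Then $f(\cdot,\cdot,x_2)=0$ for almost every $x_2$ with $c_2E_1>E_M$. In particular $\B_a$ is injective, and energies below $E_M/\sin(\beta/4)$ suffice.
\end{theorem}

\begin{proof}
The right edge of the fan always lies in the plane $x_3=0$ and has a fixed direction. It can therefore graze a given $D_j$ at no more than two points $\vx_0$. Discard the finitely many corresponding values of $x_2$. By Fubini's theorem, after discarding a further null set, the slice $f(\cdot,\cdot,x_2)$ is in $L^2_0$ and its data with $d=s+\Delta$ and $E<E_1$ vanish for almost every $|\Delta|<\Delta_0$.

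Fix such an $x_2$ with $c_2E_1>E_M$, and suppose that the slice is non-zero. Let $a$ be the minimum of $x_1$ on its support, and put
\[
\vx_0=(a,x_2,0),\qquad\vs_0=(a-w,-1,0),\qquad\vd_0=(a-w+\Delta,1,\epsilon).
\]
The plane $\Pi$ associated with $[\vd_0,\vx_0]$ does not depend on $\Delta$. A convex cone in a plane has at most two boundary rays, so this segment grazes some $D_j$ for only finitely many $\Delta$.

For $d=s+\Delta$, write $\sin\theta=\exp\psi_\Delta(x_1-s)$. The function $\psi_\Delta(y)$ is smooth near $(y,\Delta)=(w,0)$. So for small $\Delta$, the derivatives $\psi_\Delta''(w)$ and $\psi_\Delta'''(w)$ are not both zero, and $E_1\exp\psi_\Delta(w)>E_M$. Choose such a $\Delta$ for which the data vanish and no grazing occurs.

Now repeat the reduction to short arcs in the proof of Theorem \ref{main1}, with $\psi_\Delta$ in place of $\psi$ and with $\ell=x_1$. Here $\ell(\Gamma(r))=r$, so no monotonicity is needed. Let $v_0=v\chi_{\{x<\delta\}}$. The source, detector and scattering site are $\vs_0+x\ve_1$, $\vd_0+x\ve_1$ and $\vx_0+(x-t)\ve_1$. After division by $I_0$, the kernel $K$ is bounded above and away from zero for $E_m\le E<E_1$. By Lemma \ref{chord}, its Lipschitz constant on $0<t<x$ is $o(1/x)$, uniformly in these $E$.

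Thus \eqref{parts}, with $K(x,z,0)$ read as a limit, gives $|g|\le o(1)\Av$ as $x\downarrow0$ for these energies. For all other energies, $g=0$ when $x<\delta$ and $\delta$ is small, because the arc $0\le t\le x$ misses $\En\times\R$. For small $\delta$, Corollary \ref{ucp} gives $v_0=0$. This contradicts the choice of $a$.

Finally, at the edge of the fan with $d=s$, the incoming and outgoing directions are $(\sin\frac\beta2,\cos\frac\beta2,0)$ and $(-w,1-x_2,\epsilon)$. Hence $\cos2\theta<\cos\frac\beta2$, and $c_2>\sin\frac\beta4$ for every $x_2$.
\end{proof}

\section{Sharpness, and the problem in $\R^{n+1}$}\label{limits}
\subsection{The hypotheses on the weight}
We show that Lipschitz continuity in Theorem \ref{main1} cannot be weakened to H\"older continuity, and that positivity inside the fan cannot replace the condition at its edge. As in \cite{Bo}, $f$ is a sum of rapidly oscillating layers, and the weight is corrected on each layer.

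\begin{theorem}\label{sharp}
Fix $x_2$, $\epsilon$, $w$ and $E_1$. Let either $W_0(y)=1$ or $W_0(y)=\exp(-1/(w^2-y^2))$. There are a non-zero smooth $f\in L^2_0(\En\times\R)$ and a real function $H(E,s,y)$, with $|H|\le\frac12$, such that $W=W_0(1-H)$ gives $\B_Wf=0$ for all $E\le E_1$. In the first case $H\in C^\alpha$ for every $\alpha<1$, jointly in all variables. In the second case $H\in C^\infty$.
\end{theorem}

\begin{proof}
Take a disc in the interior of $\En\times\R$ with center $Q_0$ and radius $\rho<w$, and put $\varrho(Q)=\rho-|Q-Q_0|$. Let $\chi\in C_0^\infty(0,1)$ be real and equal to $1$ on $[\frac13,\frac23]$. Define
\begin{equation}\label{layers}
\chi_j=\chi(1/\varrho-j),\qquad N_j=e^{j^2},\qquad\varepsilon_j=e^{-j^{5/2}}.
\end{equation}
The $\chi_j$ have disjoint supports, and each of their derivatives grows at most polynomially in $j$. Also $\varepsilon_j=O(N_j^{-\infty})$, while $\varepsilon_j/\varepsilon_{j+1}$ and $N_{j+1}/N_j$ are $N_j^{o(1)}$. So, with $f_j=\chi_j\cos(N_jx_1)$, the sum $f=\sum_{j\ge j_0}\varepsilon_jf_j$ is smooth. Write $R=\B_{W_0}$ and set
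\begin{equation}\label{correct}
a_j=\frac{\varepsilon_jRf_j}{\varepsilon_{j+1}R(f_{j+1}^2)},\qquad H=\sum_{j\ge j_0}a_j(E,s)f_{j+1}(Eq_1(y),s+y),
\end{equation}
where $a_j=0$ if the curve misses $\operatorname{supp}f_j$. Once we have shown convergence, the disjointness of the supports gives
\[
\B_Wf=\sum_j\varepsilon_jRf_j-\sum_ja_j\varepsilon_{j+1}R(f_{j+1}^2)=0.
\]

For $E\le E_1$, the curves are smooth in the disc with uniformly bounded derivatives. No curve is contained in the disc. A curve which meets $\operatorname{supp}f_j$ must therefore cross the next layer, so $\chi_{j+1}=1$ on a $y$-interval of length at least $cj^{-2}$. Using the middle third of this interval, $R(\chi_{j+1}^2)$ is at least $cj^{-2}$ in the first case and at least $N_j^{-C}$ in the second. Integration by parts in $y$ shows that $R(f_{j+1}^2)-\frac12R(\chi_{j+1}^2)$ is $O(j^C/N_j)$ and $O(N_j^{-\infty})$, respectively. Thus $R(f_{j+1}^2)\ge\frac14R(\chi_{j+1}^2)$ on the support of $Rf_j$ for large $j$, and $a_j$ is smooth.

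In the first case, one integration by parts gives $|Rf_j|\le Cj^C/N_j$ and $|\nabla Rf_j|+|\nabla R(f_{j+1}^2)|\le Cj^C$. The $j$th term of $H$ is then bounded by $N_j^{-1+o(1)}$, and its gradient by $N_j^{o(1)}$. Its $C^\alpha$ norm is at most $N_j^{\alpha-1+o(1)}$, which is summable.

In the second case there are no boundary terms, so $Rf_j$ and all its derivatives are $O(N_j^{-\infty})$. The series for $H$ converges with all derivatives. In both cases $|H|\le\frac12$ if $j_0$ is large.
\end{proof}

When $\epsilon>0$, the choice $E_1>E_M/q_1(0)$ makes the data vanish at all energies.

\subsection{Surfaces of revolution}
For $f\in L^2_0(\En\times\R^n)$ and a general profile $q_1$, consider the generalized Bragg transform
\[
\B_{n,W}f(E,\vs)=\int_{|\vy|\le w}W(E,\vs,\vy)f(Eq_1(|\vy|),\vs+\vy)\dd\vy.
\]
For translation invariant weights, injectivity is a direct consequence of Theorem \ref{titch}. We record this because it includes the decreasing profiles left open in \cite[section 5.2]{WM}. For general weights, Theorem \ref{main1} does not extend to $n\ge2$.

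\begin{theorem}\label{ndim}
Let $q_1$ be real, bounded and measurable on $[0,w]$, with essential supremum $c_2>0$, and let $c_2E_1>E_m$.
\begin{enumerate}
\item[(i)] Let $n\ge1$ and $W=W_1(E)W_2(\vy)$, where $W_1$ and $W_2$ are non-zero almost everywhere and $W_2$ is integrable. If $\B_{n,W}f=0$ for $E<E_1$, then $f=0$ for $q<c_2E_1$.
\item[(ii)] Let $n\ge2$ and suppose that $q_1(r)\to0$ as $r\to0$. There are a smooth positive weight $W(\vs,\vy)$ and a non-zero $h\in C_0^\infty(\R^n)$ such that $\B_{n,W}f=0$ for $E\le E_1$ whenever $f(q,\vx)=f_0(q)h(\vx)$ with $f_0\in L^2(\En)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $E<E_1$, only those $\vy$ with $q_1(|\vy|)\ge E_m/E_1$ contribute. Let $\varsigma$ be the image of $W_2\dd\vy$ on this set under the injective map $\vy\mapsto-(\log q_1(|\vy|),\vy)$. It has compact support, on which the first coordinate has minimum $-\log c_2$. With $v(u,\vx)=f(e^u,\vx)$, the hypothesis says that $v*\varsigma=0$ for $u<\log E_1$. Theorem \ref{titch} gives $v=0$ for $u<\log(c_2E_1)$.

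(ii) Choose $0<r_0<w/2$ with $E_1q_1<E_m$ on $(0,2r_0]$. Let $Sh(\vs,r)$ denote the mean of $h$ over the sphere with center $\vs$ and radius $r\in[r_0,w]$. It suffices to find a smooth positive weight against which $h$ has mean zero on each of these spheres. We may then modify the weight freely for $|\vy|<2r_0$.

Let $0<\rho<r_0$ and $\varrho=\rho-|\vx|$, and use the notation \eqref{layers}. Take a real $b\in C_0^\infty(-\frac9{10},\frac9{10})$ equal to $1$ on $[-\frac34,\frac34]$. Since $n\ge2$, we have $\sum_ib(x_i/\rho)^2\ge1$ for $|\vx|\le\rho$. Take also a real $\tilde\chi\in C_0^\infty(0,1)$ which has both signs and whose support is disjoint from that of $\chi$. Put
\[
h_j=\chi_j\sum_{i=1}^nb(x_i/\rho)\cos(N_j^ix_i)+e^{-j^3}\tilde\chi(1/\varrho-j),\qquad h=\sum_{j\ge j_0}\varepsilon_jh_j.
\]

The maximum of $\varrho$ on a sphere is $D=\rho-\big||\vs|-r\big|$. If $D\le d_0$, with $d_0<\rho$ small, the normal to the sphere is nearly radial wherever $\varrho\ge0$. There, on the support of $b(x_i/\rho)$, the restriction of $x_i$ to the sphere has gradient bounded away from zero. For large $j$ the same is true of $x_i\pm N_j^{l-i}x_l$ with $l<i$. Repeated integration by parts shows that, on $\{D\le d_0\}$, the function $Sh_j$ and all its derivatives are $O(N_j^{-\infty})$, and
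\[
S(h_j^2)\ge\tfrac12S(\chi_j^2)-O(N_j^{-\infty}).
\]
A sphere which meets $\operatorname{supp}h_j$ crosses the next layer, so $S(\chi_{j+1}^2)\ge cj^{-2(n-1)}$ for that sphere. Define $a_j$ as in \eqref{correct}, with $S$ and $h_j$ in place of $R$ and $f_j$. For large $j_0$, the weight
\[
W^0=1-\sum_{j\ge j_0}a_j(\vs,|\vy|)h_{j+1}(\vs+\vy)
\]
is smooth and positive, and has the required property on $\{D<d_0\}$.

On every sphere with $D>0$, the function $h$ takes both signs, because of the terms $\tilde\chi$. So $\kappa\mapsto S(he^{\kappa h})$ has positive derivative and a unique zero $\kappa(\vs,r)$, which is smooth by the implicit function theorem. Thus $W^1=\exp(\kappa(\vs,|\vy|)h(\vs+\vy))$ has the required property on $\{D>0\}$. Finally take $W=\varphi(D)W^0+(1-\varphi(D))W^1$, where $0\le\varphi\le1$ is smooth, equal to $1$ below $d_0/3$ and equal to $0$ above $2d_0/3$. This is smooth because $D$ is smooth where $0<D<\rho$.
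\end{proof}

\section{Conclusions and further work}
We have shown that BST data determine the cross section in the presence of known piecewise Lipschitz attenuation of the form \eqref{mu}, with no condition on the offset or the fan angle. For Lipschitz weights, Theorem \ref{main1} identifies the null space for every maximum energy and gives conditional H\"older stability. Section \ref{limits} shows that its Lipschitz exponent is optimal.

Three questions remain. The weights in Theorem \ref{sharp} are not claimed to come from an attenuation coefficient, and we do not know whether $\B_a$ is injective for every bounded $\mu$. We have not addressed the recovery of an unknown $\mu$ from the scatter data. Finally, the constants in Theorem \ref{carleman} come from a compactness argument, and explicit values would be needed before the stability estimate could guide scanner design.

\appendix
\section{Derivatives of the Bragg curves}\label{app}
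We prove Lemma \ref{curve}. Put $a=1+x_2$, $b=1-x_2$, $B^2=b^2+\epsilon^2$ and $h=\sqrt{(y^2+a^2)(y^2+B^2)}$. Then $2q_1^2=1+(y^2-ab)/h$. Differentiating, as in \cite[appendix A.2]{WM}, we obtain
\[
(q_1^2)'=\frac{Ay(y^2+y_0^2)}{2h^3},
\]
where
\[
A=(B^2+ab)+(a^2+ab),\qquad y_0^2=\frac{a^2(B^2+ab)+B^2(a^2+ab)}{A}.
\]
So, for $y>0$, we have $q_1>0$ and $\psi'=Ay(y^2+y_0^2)/(4h^3q_1^2)>0$.

Let $\alpha_1\ge\alpha_2$ be the two numbers $y^2/(y^2+a^2)$ and $y^2/(y^2+B^2)$, and let $\alpha_0=y^2/(y^2+y_0^2)$. Since $y_0^2$ is a convex combination of $a^2$ and $B^2$, we have $\alpha_0\le\alpha_1$. Logarithmic differentiation of $\psi'$ gives
\[
S:=-\frac{y\psi''}{\psi'}=3\alpha_1+3\alpha_2-2\alpha_0-1+2y\psi'.
\]
Suppose that $\psi''(y)=0$. Then $S=0$, so $2(1-\alpha_0)<3(1-\alpha_1)$, and hence $4\alpha_0(1-\alpha_0)<6\alpha_1(1-\alpha_1)$. Using $y\alpha_i'=2\alpha_i(1-\alpha_i)$, we find at this point
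\[
-\frac{y^2\psi'''}{\psi'}=yS'=6\alpha_1(1-\alpha_1)+6\alpha_2(1-\alpha_2)-4\alpha_0(1-\alpha_0)+2y\psi'>0.
\]
Thus $\psi'''(y)\ne0$. \qed

\end{document}
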